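\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\J{\mathcal J}
\def\R{\mathcal R}
\def\m{\mathfrak m}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Cayley Isomorphisms of Elementary Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

A finite group is a CI-group if any two isomorphic Cayley graphs on it are related by an
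automorphism of the group. An elementary abelian $p$-group loses this property once its rank is
large enough, and for $p\ge5$ the best bound known to us for the least such rank is Somlai's
$2p+3$. We lower this bound to $O\big((\log p)^{1/3}\big)$. The graphs we use are built from the
clusters of an algebra group, and the algebra comes from letting diagonal matrices act on both
sides of a fixed matrix over $\F_p$. The CI-property fails whenever the vanishing minors of that
matrix cannot all be made to vanish modulo $p^2$. We also prove a converse: in a fixed rank, and for
all large $p$, every isomorphism which carries each cluster to a connection set can be replaced by
a linear one. So the least rank of a counterexample made from clusters is unbounded. For arbitrary
graphs we do not decide whether it is unbounded.

\section*{Introduction}

In 1967 A.~\'Ad\'am \cite{Adam} conjectured that two isomorphic circulant graphs always differ by a
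multiplier. The corresponding property of a general finite group, now called the
{\it CI-property}, was taken up by Babai \cite{Babai}, and the determination of the groups which
have it is a long-standing problem (see the survey \cite{Li}). The elementary abelian groups
$\F_p^n$ are a principal obstacle. Babai and Frankl \cite{BF} asked whether all of them are
CI-groups, and since the answer turned out to be negative, the problem has been to locate the least
rank $n(p)$ at which the property fails.

Feng and Kov\'acs \cite{FK} proved that $n(p)\ge6$, and an example of Nowitz \cite{Nowitz} gives
$n(2)=6$. For odd $p$, counterexamples were found by Muzychuk \cite{Muzychuk} in rank
$2p-1+\binom{2p-1}{p}$, by Spiga \cite{Spiga} in rank $4p-2$, and by Somlai \cite{Somlai} in rank
$2p+3$. We know of no smaller example for any $p\ge5$. In particular these results leave open
whether the property can fail when the rank is smaller than the prime.

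Our construction is stated in the language of N.~Yan's method of clusters \cite{Yan}. Yan studies the unitriangular
group by letting it multiply its algebra from the left and from the right separately. The
one-sided orbits are affine subspaces, and the whole situation can be read off from the dual
space, through the Fourier basis. Both points have counterparts here. Because the orbits are affine, the
isomorphism problem for the Cayley graphs they define becomes a system of linear equations. And
when the algebra is itself produced by a double action, that of the diagonal matrices on a matrix
$M$, the equations are indexed by the left and right null vectors of the submatrices of $M$.

This leads to a criterion (Theorem \ref{criterion}). If $p\ge5$, and the vanishing minors of an
$r\times s$ matrix over $\F_p$ cannot all be kept equal to zero in a lift to $\Z/p^2\Z$, then
$\F_p^{r+s}$ is not a CI-group. In Section \ref{small} we store the binary digits of $p+1$ in such a
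matrix, about $k^3$ of them in $O(k)$ rows and columns, and obtain
\[
n(p)\le 6k+11\qquad\text{whenever }p\ge5\text{ and }2^{k^3}>p+1 .
\]
Thus $n(p)\le 23$ for $5\le p\le 251$, and $n(p)\le29$ for $5\le p<10^8$. We also get $n(5)\le11$
and $n(7)\le13$, so the bound $2p+3$ is improved for every $p\ge5$. All our graphs are undirected,
and hence they are counterexamples to the directed form of the property as well.

Section \ref{large} goes in the opposite direction. We prove that in a fixed rank the linear
equations can always be solved when $p$ is large. The least rank in which the clusters of an
algebra group admit a non-linearizable isomorphism therefore tends to infinity, although no faster
than $(\log p)^{1/3}$. We stress that this does not settle whether $n(p)$ itself is bounded, because
a general Cayley graph need not come from clusters.

Several ingredients are due to others. Clusters are the basic sums of Andr\'e \cite{Andre}, and
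they were extended to all algebra groups by Diaconis and Isaacs \cite{DI}. Connection sets made of
affine subspaces, together with isomorphisms of the shape $(u,w)\mapsto(u,w+f(u))$, are the
framework of the earlier counterexamples, most explicitly in \cite{Somlai}. The polynomials of
degree $p$ used there are close relatives of our carry map. Doing arithmetic with incidences goes
back to von Staudt; it was used by Brylawski \cite{Brylawski} to force a characteristic, and by
Vakil \cite{Vakil} to obstruct lifting. Our grouping of digits is a three-level form of the familiar
device of baby steps and giant steps.

\section{Basic notations}\label{notation}

Let $p$ be a prime and $V$ a finite-dimensional vector space over $\F_p$. For $S\subset V$ the
{\it Cayley digraph} $\Cay(S)$ has vertex set $V$, with an arc from $a$ to $b$ when $b-a\in S$. It
is a {\it Cayley graph} if $S=-S$ and $0\notin S$. The group $V$ is a {\it CI-group} if, whenever
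two Cayley graphs $\Cay(S)$ and $\Cay(T)$ are isomorphic, there is $\sigma\in GL(V)$ with
$\sigma(S)=T$. We write $n(p)$ for the least $n$ such that $\F_p^n$ is not a CI-group.

Let $\J$ be a nilpotent algebra of linear operators on $V$, so that $I+\J$ is a group. The
{\it cluster} of $v\in V$ is its orbit under this group, namely the affine subspace
\[
K(v)=v+\J v .
\]
This agrees with the two-sided notion of \cite{Yan,DI} for the algebra of block matrices
$\left(\begin{smallmatrix}\J&V\\0&0\end{smallmatrix}\right)$, whose right action on the block $V$ is
trivial. The clusters partition $V$, and $\{0\}$ is one of them.

\begin{definition}
A permutation $\phi$ of $V$ is a {\it cluster isomorphism} if, for every cluster $K$, it maps
$\Cay(K)$ onto some Cayley digraph $\Cay(K^\phi)$. It is {\it linearizable} if there is one
$\sigma\in GL(V)$ with $\sigma(K)=K^\phi$ for all $K$.
\end{definition}

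For a vector or matrix $x$ over $\F_p$ we write $\widetilde x$ for its lift with entries in
$\{0,1,\dots,p-1\}$, and $\supp(x)$ for the set of positions of its non-zero entries. An integer
matrix acts on vectors over $\F_p$ through its reduction. The submatrix of $M$ in the rows $R$ and
the columns $C$ is $M[R,C]$. The symbol $\Z_p$ always denotes the $p$-adic integers.

\section{The clusters attached to a matrix}\label{clusters}

Fix an $r\times s$ integer matrix $M$, and put
\[
U=\F_p^{\,s},\qquad W=\F_p^{\,r},\qquad V=U\oplus W .
\]
Diagonal matrices act on $M$ from both sides. The tangent space to this double action is
\[
\A=\left\{\,DM+MD':\quad D,\,D'\text{ diagonal over }\F_p\,\right\}.
\]
We let $A\in\A$ operate on $V$ by $(u,w)\mapsto(0,Au)$. The product of any two such operators is
zero, so $\A$ is a nilpotent algebra, and its clusters are
\[
K(u,w)=\{u\}\times(w+\A u).
\]
The left and right actions contribute separately to $\A u$. Directly from the definition,
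\begin{equation}\label{Au}
\A u=\left\{\,w'+Mu':\quad \supp(w')\subset\supp(Mu),\quad \supp(u')\subset\supp(u)\,\right\}.
\end{equation}

\begin{definition}
Let $\lambda$ be a row vector of length $r$ over $\F_p$, and let $u\in U$. We say $(\lambda,u)$ is a
{\it null pair} if $\lambda Au=0$ for every $A\in\A$.
\end{definition}

\begin{proposition}\label{null}
Suppose $\supp(\lambda)\subset R$ and $\supp(u)\subset C$. If $\lambda$ and $u$ are a left and a
right null vector of $M[R,C]$ modulo $p$, then $(\lambda,u)$ is a null pair.
\end{proposition}

\begin{proof}
The vector $Mu$ vanishes on $R$, so $\lambda DMu=0$. The vector $\lambda M$ vanishes on $C$, so
$\lambda MD'u=0$.
\end{proof}

Null pairs are exactly what the Fourier basis detects. Let $\theta$ be a non-trivial additive
character of $\F_p$. The functions $(u,w)\mapsto\theta(\mu u+\lambda w)$, with $\mu$ and $\lambda$
row vectors, form a basis of $\C[V]$, and summing one of them over an affine subspace gives the
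following counterpart of Yan's character formula:
\[
\frac1{|K(u,w)|}\sum_{(u,w')\in K(u,w)}\theta(\mu u+\lambda w')=
\begin{cases}
\theta(\mu u+\lambda w), &\text{if $(\lambda,u)$ is a null pair;}\\
0, &\text{otherwise.}
\end{cases}
\]
A set is determined by its Fourier coefficients, so we have:

\begin{corollary}\label{equal}
$K(u,w)=K(u,w')$ if and only if $\lambda w=\lambda w'$ for every null pair $(\lambda,u)$.
\end{corollary}

\section{The carry map}\label{carry}

For $x\in U$ the integer vectors $M\widetilde x$ and $\widetilde{Mx}$ are congruent modulo $p$. We
can therefore define $f:U\to W$ and a permutation $\phi$ of $V$ by
\[
f(x)=\frac{M\widetilde x-\widetilde{Mx}}{p}\bmod p,\qquad\qquad \phi(x,w)=(x,\,w+f(x)).
\]
We call $\phi$ the {\it carry map} of $M$. The function $f$ need not be additive, but its failure to
be so stays inside a cluster.

\begin{proposition}\label{additive}
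For all $x,u\in U$,
\[
f(x+u)-f(x)-f(u)\in\A u .
\]
\end{proposition}

\begin{proof}
For vectors $a,b$ of equal length over $\F_p$, let
\[
\gamma(a,b)=\frac{\widetilde a+\widetilde b-\widetilde{a+b}}{p}\bmod p
\]
be the vector of carries. No carry occurs at a position where $b$ is zero, so
$\supp\gamma(a,b)\subset\supp(b)$. The definition of $f$ gives
\[
f(x+u)-f(x)-f(u)=\gamma(Mx,Mu)-M\gamma(x,u),
\]
and this lies in $\A u$ by \eqref{Au}.
\end{proof}

\begin{corollary}\label{iso}
The carry map is a cluster isomorphism, with $K(u,w)^\phi=K(u,w+f(u))$.
\end{corollary}

\begin{proof}
Suppose $b-a=(u,w)$, and let $x$ be the $U$-component of $a$. Then
\[
\phi(b)-\phi(a)=\big(u,\,w+f(x+u)-f(x)\big)\in K(u,w+f(u)).
\]
The assignment $K(u,w)\mapsto K(u,w+f(u))$ permutes the clusters. Hence the cluster of $b-a$ and the
cluster of $\phi(b)-\phi(a)$ determine each other in the stated way.
\end{proof}

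\section{Vanishing minors modulo $p^2$}\label{minors}

\begin{definition}
We say $M$ {\it lifts} if there is an integer matrix $M'\equiv M\pmod p$ such that every minor of
$M'$ which is divisible by $p$ is divisible by $p^2$. Minors of all sizes are included, starting with
the entries. We call $M'$ a {\it lift} of $M$.
\end{definition}

The double action of invertible matrices turns this into a condition on null pairs.

\begin{lemma}\label{det}
Let $N$ be a square integer matrix which is singular modulo $p$. If its corank modulo $p$ is at least
$2$, then $p^2\mid\det N$. Suppose the corank is $1$, and let $\lambda$ and $u$ be non-zero left and
right null vectors modulo $p$. Then $p^2\mid\det N$ if and only if
$p^2\mid\widetilde\lambda N\widetilde u$.
\end{lemma}

\begin{proof}
In the first case, row operations make two rows divisible by $p$. In the second case choose
invertible matrices $g$ and $h$ over $\Z/p^2\Z$ such that the last row of $g$ is $\widetilde\lambda$
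and the last column of $h$ is $\widetilde u$. Then
\[
gNh=\begin{pmatrix}N_0&pb\\ pa&\widetilde\lambda N\widetilde u\end{pmatrix},
\]
where the last row and column vanish modulo $p$, so that $N_0$ is invertible. The determinant is
$\det N_0\cdot\widetilde\lambda N\widetilde u$ modulo $p^2$.
\end{proof}

\begin{notation}
Let $\R\subset U$ contain exactly one non-zero vector from each one-dimensional subspace.
\end{notation}

\begin{proposition}\label{linear}
Suppose there is a linear map $L:U\to W$ such that $K(u,Lu)=K(u,f(u))$ for all $u\in\R$. Then $M$
lifts.
\end{proposition}

\begin{proof}
We show that $M'=M-p\widetilde L$ is a lift. By Lemma \ref{det} we need only consider a square
submatrix $M[R,C]$ of corank $1$ modulo $p$. Let $\lambda$ and $u$ be non-zero left and right null
vectors, extended by zeros and scaled so that $u\in\R$. They form a null pair by Proposition
\ref{null}, so $\lambda Lu=\lambda f(u)$ by Corollary \ref{equal}.

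The vector $\widetilde\lambda$ is supported in $R$, and $\widetilde{Mu}$ vanishes there. Hence
$\widetilde\lambda\,\widetilde{Mu}=0$ in $\Z$, and
\[
\widetilde\lambda M'\widetilde u
=\widetilde\lambda\big(M\widetilde u-\widetilde{Mu}\big)-p\,\widetilde\lambda\widetilde L\widetilde u
\equiv p\,\big(\lambda f(u)-\lambda Lu\big)\equiv0\pmod{p^2}.
\]
By Lemma \ref{det}, $\det M'[R,C]$ is divisible by $p^2$.
\end{proof}

\begin{theorem}\label{criterion}
Let $p\ge5$, and suppose some $r\times s$ matrix does not lift. Then for every $n\ge r+s$ the group
$\F_p^n$ is not a CI-group, and it carries a cluster isomorphism which is not linearizable.
\end{theorem}

\begin{proof}
A matrix which does not lift keeps this property when zero columns are added, so we may assume
$n=r+s$. Call the matrix $M$, identify $W$ with $\{0\}\times W$, and put
\[
S=(W\setminus\{0\})\cup\bigcup_{u\in\pm\R}K(u,0),\qquad
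T=(W\setminus\{0\})\cup\bigcup_{u\in\pm\R}K(u,f(u)).
\]
Each point of $W$ is a cluster, and $f(0)=0$. By Corollary \ref{iso} the carry map is therefore an
isomorphism from $\Cay(S)$ to $\Cay(T)$. Since $S=-S$ and $0\notin S$, both are Cayley graphs. We show
that no $\sigma\in GL(V)$ satisfies $\sigma(S)=T$, which proves both assertions.

Suppose there is such a $\sigma$. A one-dimensional subspace of $V$ which is not in $W$ projects onto
a one-dimensional subspace of $U$. The latter has $p-1\ge4$ non-zero vectors, and only two of them
belong to $\pm\R$. So $W$ is the union of the one-dimensional subspaces contained in $S\cup\{0\}$,
and the same holds for $T\cup\{0\}$. It follows that $\sigma(W)=W$.

Consequently $\sigma(U\times\{0\})$ is the graph of a linear map $L:U\to W$. Also $\sigma$ induces an
automorphism $\bar\sigma$ of $V/W=U$, and $\bar\sigma$ permutes $\pm\R$, which is the projection of
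both $S\setminus W$ and $T\setminus W$. Take $u\in\R$ and put $u'=\bar\sigma^{-1}(u)$. Then
$(u',0)\in S$, so
\[
(u,Lu)=\sigma(u',0)\in T .
\]
The points of $T$ above $u$ form the single cluster $K(u,f(u))$. Thus $K(u,Lu)=K(u,f(u))$ for all
$u\in\R$, and $M$ lifts by Proposition \ref{linear}. This is a contradiction.
\end{proof}

\section{Small matrices which do not lift}\label{small}

It remains to find the matrices. Section \ref{zeroone} uses only zeros and ones, and is efficient for
the smallest primes. Section \ref{cube} gives the general bound.

\subsection{Matrices of zeros and ones}\label{zeroone}

\begin{proposition}\label{01}
Let $p\ge5$. If some $m\times m$ matrix $H$ of zeros and ones has determinant divisible by $p$ but not
by $p^2$, then $n(p)\le2m+1$.
\end{proposition}

\begin{proof}
Let $M$ be $H$ with a column of ones added, and suppose $M'$ is a lift. We work modulo $p^2$. After
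scaling the rows by units, we may assume that the added column of $M'$ consists of ones. The
$1\times1$ minors show that $M'$ vanishes wherever $H$ does. The $2\times2$ minors which involve the
added column show that, within any other column, the remaining entries are equal to each other. So
each column of $H$ has merely been multiplied by a unit. The corresponding minor of $M'$ is then a
unit times $\det H$, which is zero modulo $p$ but not modulo $p^2$. Hence $M$ does not lift, and
Theorem \ref{criterion} applies.
\end{proof}

\begin{remark}
The matrix of size $p+1$ with zeros on the diagonal and ones elsewhere has determinant $-p$. This
recovers Somlai's bound $2p+3$.
\end{remark}

\begin{corollary}\label{57}
$n(5)\le11$ and $n(7)\le13$.
\end{corollary}

\begin{proof}
Let $H_m$ be the $m\times m$ matrix whose $(i,j)$-entry is $1$ if $j-i\in\{-1,0,2,4,\dots\}$, and $0$
otherwise. Expansion along the first row gives
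\[
\det H_m=\det H_{m-1}+\det H_{m-3}+\det H_{m-5}+\cdots,\qquad \det H_0=1 .
\]
The determinants of $H_1,\dots,H_6$ are thus $1,1,2,3,5,8$. Use $H_5$ for $p=5$. For $p=7$ use $H_6$
with its $(1,5)$-entry replaced by $0$, which removes the term $\det H_1$.
\end{proof}

\subsection{Storing the digits of $p+1$}\label{cube}

\begin{notation}
Suppose $2^{k^3}>p+1$. Put $t_1=2$, $t_2=2^k$ and $t_3=2^{k^2}$. The indices $i,j,l,m$ range over
$0,\dots,k-1$. The binary expansion of $p+1$ can be written as
\[
p+1=\sum_{i,j,l}\epsilon_{ijl}\;t_3^{\,i}\,t_2^{\,j}\,t_1^{\,l},\qquad \epsilon_{ijl}\in\{0,1\}.
\]
\end{notation}

We define a matrix $M$ with $3k+7$ rows and $3k+4$ columns. With $\nu$ ranging over $1,2,3$, they are
labelled as follows:
\[
\text{rows:}\quad o,\ a_\nu,\ b_\nu,\ (\nu,m);\qquad\qquad
\text{columns:}\quad o,\ g,\ h,\ z,\ [\nu,m].
\]
Row $o$ and column $o$ consist of ones. The entries in columns $g$ and $h$ are
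\[
\begin{array}{l|cc}
\text{row} & g & h\\ \hline
a_\nu & t_\nu & t_\nu\\
b_\nu & t_\nu & 1\\
(\nu,m),\ m\text{ even} & t_\nu^{\,m} & t_\nu^{\,m+1}\\
(\nu,m),\ m\text{ odd} & t_\nu^{\,m+1} & t_\nu^{\,m}
\end{array}
\]
and the rows $a_\nu$ and $b_\nu$ have ones in all other columns. The rest of $M$ is the block matrix
\[
\begin{array}{c|cccc}
 & [1,\cdot] & [2,\cdot] & [3,\cdot] & z\\ \hline
(1,\cdot) & I & P & 0 & 0\\
(2,\cdot) & 0 & I & 0 & q\\
(3,\cdot) & P' & X & I & y
\end{array}
\]
in which
\[
P_{lj}=t_1^{\,l},\qquad q_j=t_2^{\,j},\qquad P'_{il}=t_3^{\,i},\qquad
X_{ij}=\sum_l\epsilon_{ijl}\,P'_{il}P_{lj},\qquad y=Xq .
\]
Each of the $k^2$ entries of $X$ records $k$ digits, and
\begin{equation}\label{sum}
\sum_i y_i=p+1 .
\end{equation}

\begin{proposition}\label{nolift}
The matrix $M$ does not lift.
\end{proposition}

\begin{proof}
Suppose $M'$ is a lift. Multiplying its rows, and then its columns, by integers congruent to $1$
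modulo $p$, we may assume that row $o$ and column $o$ consist of ones modulo $p^2$. Call a position
{\it fixed} if $M'$ and $M$ agree there modulo $p^2$. We will show that every position is fixed, by
repeated use of one rule.

Let $R$ and $C$ be lists of rows and columns with $M[R,C]=I$. Take a further row $\rho$ and a further
column $c$, and assume that every position of $M[R\cup\rho,\,C\cup c]$ other than $(\rho,c)$ is fixed.
Modulo $p^2$, the corresponding minor of $M'$ equals $M'[\rho,c]-M[\rho,C]\,M[R,c]$. Since $M'$ is a
lift, we obtain
\begin{equation}\label{rule}
\begin{split}
&M[\rho,c]\equiv M[\rho,C]\,M[R,c]\pmod p\\
&\qquad\Longrightarrow\quad M'[\rho,c]\equiv M[\rho,C]\,M[R,c]\pmod{p^2}.
\end{split}
\end{equation}
In particular $(\rho,c)$ is fixed if the first congruence is an equality of integers. We refer to
$M[R,C]$ as the {\it pivot}.

\begin{itemize}
\item[(1)]
The empty pivot shows that all entries $0$ are fixed, and the pivot $M[o,o]$ shows that all entries
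$1$ are fixed. Suppose two equal entries lie in the same row and one of them is fixed. Then so is the
other, as we see by using the $1$ in row $o$ above the fixed entry as pivot. The same holds for two
equal entries in a column, by means of column $o$. We call this {\it copying}.

\item[(2)]
The entry $M[a_1,g]=2=1\cdot1+1\cdot1$ is fixed. Here the pivot lies in the rows $(1,0),(2,0)$ and
the columns $[1,0],z$, and all the other entries involved are $0$ or $1$.

\item[(3)]
Suppose one of the two entries $t_\nu$ in row $a_\nu$ is fixed. By (1), columns $g$ and $h$ are fixed
in the rows $a_\nu$, $b_\nu$ and $(\nu,0)$. Now let $m\ge1$, and suppose they are fixed in row
$(\nu,m-1)$. The entry $t_\nu^{\,m}$ of row $(\nu,m)$ is a copy of the entry in the same column of row
$(\nu,m-1)$. The entry $t_\nu^{\,m+1}=t_\nu^{\,m}\cdot t_\nu$ is then fixed by \eqref{rule}, with pivot
$M[b_\nu,h]$ if $m$ is odd and $M[(\nu,0),g]$ if $m$ is even. For $\nu<3$, row $(\nu,k-1)$ contains
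$t_\nu^{\,k}=t_{\nu+1}$, which can be copied into row $a_{\nu+1}$. Starting from (2), we conclude that
columns $g$ and $h$ are fixed throughout.

\item[(4)]
An entry of $P$, $q$ or $P'$ which lies in row $(\nu,m)$ equals $t_\nu^{\,m}$. It is fixed by copying
from column $g$ or $h$.

\item[(5)]
The entry $X_{ij}$ is fixed, with the pivot in those rows $(1,l)$ and columns $[1,l]$ for which
$\epsilon_{ijl}=1$.

\item[(6)]
The entry $y_i$ is fixed, with the pivot in the rows $(2,\cdot)$ and the columns $[2,\cdot]$.
\end{itemize}

Finally apply \eqref{rule} at the position $(o,z)$, with the pivot in the rows $(3,\cdot)$ and the
columns $[3,\cdot]$. By \eqref{sum} its hypothesis reads $1\equiv p+1\pmod p$, which is true. Its
conclusion reads $1\equiv p+1\pmod{p^2}$, which is false.
\end{proof}

Combining this with Theorem \ref{criterion} gives our main result.

\begin{theorem}\label{main}
Let $p\ge5$ and $2^{k^3}>p+1$. Then $\F_p^n$ is not a CI-group for any $n\ge6k+11$. In particular
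\[
n(p)\le 6\,\big(\log_2(p+2)\big)^{1/3}+17 .
\]
\end{theorem}

For $11\le p\le251$ we can take $k=2$, and $23<2p+3$. For larger $p$ the displayed bound is far below
$2p+3$. Together with Corollary \ref{57}, this shows that $n(p)<2p+3$ for every $p\ge5$.

\section{Cluster isomorphisms for large primes}\label{large}

One might hope that a better choice of algebra, or of isomorphism, would give a rank independent of
$p$. In this section we prove that it cannot. The reason is that, for large $p$, a completely arbitrary
map has a substitute for a derivative.

\begin{theorem}\label{derivative}
For every $n$ there is $p_0(n)$ with the following property. Let $p>p_0(n)$, let $V=\F_p^n$, and let
$\psi:V\to V$ be any map. Then there is a linear map $L:V\to V$ such that, for every $v\in V$, the
vector $Lv$ lies in the affine span of
\[
\left\{\,\psi(x+v)-\psi(x):\quad x\in V\,\right\}.
\]
\end{theorem}

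\begin{notation}
Put $e=n^2+1$. A {\it relation} over a commutative ring $F$ is a family of pairs
$(\lambda_i,v_i)\in F^n\times F^n$, $1\le i\le e$, with $\sum_i\lambda_i\otimes v_i=0$. For $v\in F^n$
write $y(v)=\sum_j v_jy_j$, a linear form in the variables $y_1,\dots,y_n$. To a relation we attach the
graded module
\[
Q=F[y_1,\dots,y_n]^n\Big/\big\langle\, y_j\,y(v_i)\,\lambda_i:\quad 1\le j\le n,\ \ 1\le i\le e\,\big\rangle .
\]
\end{notation}

The next lemma is a routine consequence of generic freeness, and is proved in the Appendix.

\begin{lemma}\label{flat}
There is $p_0(n)$ such that, for $p>p_0(n)$, every relation over $\F_p$ is the reduction of a relation
over $\Z_p$ for which each graded piece of $Q$ is a free $\Z_p$-module.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{derivative}]
Consider all triples $(\lambda,v,c)$, with $\lambda$ a linear form on $V$, such that
\begin{equation}\label{const}
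\lambda\big(\psi(x+v)-\psi(x)\big)=c\qquad\text{for all }x\in V .
\end{equation}
We must solve the equations $\lambda Lv=c$ for the $n^2$ entries of $L$. If they are inconsistent, then
some linear combination of at most $e$ of them reads $0=1$. We absorb the coefficients into $\lambda$
and $c$, and pad with zero triples. This gives $e$ triples satisfying \eqref{const}, such that the pairs
$(\lambda_i,v_i)$ form a relation and $\sum_i c_i=1$. Lift this relation to $\Z_p$ as in Lemma
\ref{flat}, keeping the same letters.

Put $d=n(p-1)+1$ and $B=\Z_p[y_1,\dots,y_n]/(y_1,\dots,y_n)^d$. Let $\m$ be the ideal of $B$ generated by
the $y_j$. For $v\in\Z_p^n$ the binomial series defines an element
\[
\tau(v)=\prod_j(1+y_j)^{v_j}\in B,\qquad \tau(v)\equiv1+y(v)\pmod{\m^2}.
\]
Define
\[
\omega_i=(\tau(v_i)-1)\,\lambda_i\in B^n,\qquad\qquad E=B^n\Big/\sum_i\m\,\omega_i .
\]
Let $N$ be the sum of the ranks of the graded pieces of $Q$ in degrees less than $d$.

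We first compute $E\otimes\Q_p$. The elements $z_j=\log(1+y_j)$ can be used in place of the $y_j$ as
coordinates on $B\otimes\Q_p$, and they generate the same ideal. Writing $z(v)=\sum_jv_jz_j$, we have
$\tau(v)=\exp z(v)$, so
\[
\omega_i=\eta_i\,z(v_i)\,\lambda_i\qquad\text{with }\eta_i\in1+\m\otimes\Q_p .
\]
Hence $E\otimes\Q_p$ is the quotient by the elements $z_j\,z(v_i)\,\lambda_i$, and it has dimension $N$.
Moreover, in this quotient
\begin{equation}\label{zero}
\sum_i\omega_i=\sum_i z(v_i)\,\lambda_i=0,
\end{equation}
because $\sum_i\lambda_i\otimes v_i=0$.

Next we filter $E/pE$ by the powers of $\m$. The element $y_j\omega_i$ agrees with
$y_j\,y(v_i)\,\lambda_i$ up to terms of degree at least $3$. The associated graded module is therefore a
quotient of the part of $Q/pQ$ in degrees less than $d$, and so $\dim E/pE\le N$. A finitely generated
$\Z_p$-module of rank $N$ with this property has no torsion. It follows that $\sum_i\omega_i$, which
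vanishes in $E\otimes\Q_p$ by \eqref{zero}, vanishes already in $E$.

Finally let $B$ act on the space of functions $V\to\F_p$, with $1+y_j$ acting as translation by the
$j$-th basis vector. This is well defined, since $y_j^{\,p}$ acts as zero and every monomial of degree $d$
is divisible by some $y_j^{\,p}$. The element $\tau(v)$ acts as translation by the reduction of $v$. Let
$\Phi$ be the $B$-linear map from $B^n$ to this space which sends the $j$-th basis vector to the $j$-th
coordinate of $\psi$. By \eqref{const}, $\Phi(\omega_i)$ is the constant function $c_i$. Constants are
killed by $\m$, so $\Phi$ factors through $E$. Hence
\[
\sum_i c_i=\Phi\Big(\sum_i\omega_i\Big)=0,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{linearizable}
If $p>p_0(n)$, then for every nilpotent algebra of operators on $\F_p^n$, every cluster isomorphism is
linearizable.
\end{corollary}

\begin{proof}
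Let $\phi$ be a cluster isomorphism. The sets $K^\phi$ partition $V$, with $|K^\phi|=|K|$ and
$\{0\}^\phi=\{0\}$. Apply Theorem \ref{derivative} to $\psi=\phi^{-1}$. For $v\in K^\phi$, all the
differences $\psi(x+v)-\psi(x)$ lie in $K$. Since $K$ is an affine subspace, $Lv\in K$. In particular
$Lv\ne0$ for $v\ne0$, so $L$ is invertible, and $L(K^\phi)=K$ by counting. Take $\sigma=L^{-1}$.
\end{proof}

\begin{corollary}
Let $n_{\rm cl}(p)$ be the least $n$ for which $\F_p^n$ carries a cluster isomorphism that is not
linearizable. As $p\to\infty$,
\[
n_{\rm cl}(p)\to\infty\qquad\text{and}\qquad n_{\rm cl}(p)=O\big((\log p)^{1/3}\big).
\]
\end{corollary}

\begin{proof}
The first statement is Corollary \ref{linearizable}. The second follows from Theorem \ref{criterion} and
Proposition \ref{nolift}.
\end{proof}

\begin{remark}
The only property of clusters used in Corollary \ref{linearizable} is that they are affine. The orbits
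of a general unipotent group can be curved, and our argument says nothing about such orbits beyond their
affine spans. We expect that $n(p)\to\infty$ as well, but we have not proved it.
\end{remark}

\section{Appendix}

\subsection*{Lifting a relation}

We use two standard facts. The first is generic freeness \cite[6.9.2]{EGA}: if $A$ is a Noetherian domain
and $Q$ is a finitely generated module over a finitely generated $A$-algebra, then $Q[1/a]$ is free over
$A[1/a]$ for some non-zero $a\in A$. The second is Hensel's lemma \cite[18.5.17]{EGA}: every
$\F_p$-point of a scheme smooth over $\Z_p$ is the reduction of a $\Z_p$-point.

\begin{proof}[Proof of Lemma \ref{flat}]
Relations are the points of an affine scheme $Y$ of finite type over $\Z$. The universal relation has its
own module $Q$, whose formation commutes with base change.

Let $Y'$ be a non-empty closed subset of $Y$, with its reduced structure, and choose a non-empty integral
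affine open subscheme $Y_0$ of $Y'$. If the function field of $Y_0$ has prime characteristic $\ell$, then
$Y_0$ has no $\F_p$-point for $p\ne\ell$. If it has characteristic $0$, we shrink $Y_0$ until it is smooth
over $\Z$ and, by generic freeness, until $Q$ is flat over it. Now repeat with $Y'\setminus Y_0$ in place of
$Y'$. Starting from $Y'=Y$, the process stops because $Y$ is Noetherian. Let $p_0(n)$ be at least as large
as the finitely many primes $\ell$ that occur.

For $p>p_0(n)$, a relation over $\F_p$ is a point of one of the smooth pieces. By Hensel's lemma it is the
reduction of a $\Z_p$-point of the same piece. The module $Q$ of this point is flat over $\Z_p$. Its graded
pieces are finitely generated direct summands, and so they are free.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adam}
A.~\'Ad\'am. Research problem 2-10. {\it J. Combin. Theory}, 2:393, 1967.

\bibitem{Andre}
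C.~A.~M. Andr\'e. Basic characters of the unitriangular group. {\it J. Algebra}, 175:287--319, 1995.

\bibitem{Babai}
L.~Babai. Isomorphism problem for a class of point-symmetric structures.
{\it Acta Math. Acad. Sci. Hungar.}, 29:329--336, 1977.

\bibitem{BF}
L.~Babai and P.~Frankl. Isomorphisms of Cayley graphs I. In {\it Combinatorics (Keszthely, 1976)},
Colloq. Math. Soc. J\'anos Bolyai 18, pages 35--52. North-Holland, 1978.

\bibitem{Brylawski}
T.~Brylawski. Finite prime-field characteristic sets for planar configurations.
{\it Linear Algebra Appl.}, 46:155--176, 1982.

\bibitem{DI}
P.~Diaconis and I.~M. Isaacs. Supercharacters and superclasses for algebra groups.
{\it Trans. Amer. Math. Soc.}, 360:2359--2392, 2008.

\bibitem{FK}
Y.-Q. Feng and I.~Kov\'acs. Elementary abelian groups of rank 5 are DCI-groups.
{\it J. Combin. Theory Ser. A}, 157:162--204, 2018.

\bibitem{EGA}
A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV, parts 2 and 4.
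{\it Publ. Math. IH\'ES}, 24, 1965, and 32, 1967.

\bibitem{Li}
C.~H. Li. On isomorphisms of finite Cayley graphs---a survey. {\it Discrete Math.}, 256:301--334, 2002.

\bibitem{Muzychuk}
M.~Muzychuk. An elementary abelian group of large rank is not a CI-group.
{\it Discrete Math.}, 264:167--185, 2003.

\bibitem{Nowitz}
L.~A. Nowitz. A non-Cayley-invariant Cayley graph of the elementary abelian group of order 64.
{\it Discrete Math.}, 110:223--228, 1992.

\bibitem{Somlai}
G.~Somlai. Elementary abelian $p$-groups of rank $2p+3$ are not CI-groups.
{\it J. Algebraic Combin.}, 34:323--335, 2011.

\bibitem{Spiga}
P.~Spiga. Elementary abelian $p$-groups of rank greater than or equal to $4p-2$ are not CI-groups.
{\it J. Algebraic Combin.}, 26:343--355, 2007.

\bibitem{Vakil}
R.~Vakil. Murphy's law in algebraic geometry: badly-behaved deformation spaces.
{\it Invent. Math.}, 164:569--590, 2006.

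\bibitem{Yan}
N.~Yan. Representations of finite unipotent linear groups by the method of clusters.
Preprint, 2006; posted on arXiv, April 2010.

\end{thebibliography}

\end{document}
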